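\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{nota}[thm]{Notation}
\newtheorem{eg}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\modif}{mdf}
\DeclareMathOperator{\modcat}{mod}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
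\newcommand{\oR}{\overline{R}}
\newcommand{\oM}{\overline{M}}
\newcommand{\un}{\mathrm{univ}}

\begin{document}
\title[Unobstructedness of NCCRs and universal singularities]{Unobstructedness of non-commutative crepant resolutions and universal singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a local Bogomolov--Tian--Todorov theorem for non-commutative crepant resolutions (NCCRs). Let $R$ be a complete isolated Gorenstein singularity over $\bC$ of dimension $d\ge3$ with an NCCR $\End_R(M)$.

First, we show that deformations of the pair $(R,M)$ are unobstructed. If $d\ge4$, the NCCR lifts along every deformation of $R$. Hence $R$ itself is unobstructed, and it is the quotient by a regular sequence of a rigid singularity with an NCCR. This gives universal singularities, as proposed by Enomoto, in every dimension $d\ge3$.

The proof rests on a decomposition theorem. It computes the Hochschild homology of an NCCR from an arbitrary resolution of singularities, up to a module of finite length in degree zero. In particular, all NCCRs of $R$ have the same Hochschild homology in positive degrees. Finally, we prove Enomoto's conjecture on universal cDV singularities.
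\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Background}
Van den Bergh's {\it non-commutative crepant resolutions (NCCRs)} \cite{V2}, and the {\it maximal modification algebras} of Iyama--Wemyss \cite{IW}, are algebraic models of crepant resolutions and minimal models. Enomoto \cite{En} recently compared these algebras over a ring and over its quotient by a regular sequence. When the quotient is a three-dimensional isolated singularity, he showed that the two rings have the same modifying modules, provided that one maximal modifying module lifts. He then asked whether a whole family of singularities can be cut out of one {\it universal singularity}, and formulated a conjecture for cDV singularities.

Both the lifting hypothesis and the question belong to deformation theory. The natural candidate for a universal singularity is the total space of a versal deformation. To cut the fibres out of it by regular sequences, one needs a smooth base. However, Gorenstein singularities can be obstructed, even when they are isolated and toric \cite{Alt}. We show that an NCCR removes the obstructions, much as a trivial canonical bundle does for a compact manifold.

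\subsection{Unobstructedness}
\begin{setup}\label{setup}
\begin{enumerate}
\item Let $R$ be a complete Gorenstein normal local $\bC$-algebra with residue field $\bC$ and dimension $d\ge3$. We assume that $R$ is an isolated singularity.
\item Let $M$ be a reflexive $R$-module giving an NCCR of $R$.
\end{enumerate}
\end{setup}

\begin{nota}
We write $\Def_R$ for the functor of flat deformations of $R$ over Artinian local $\bC$-algebras. The module $M$ defines a vector bundle on the punctured spectrum of $R$. We write $\Def_{R,M}\subseteq\Def_R$ for the subfunctor of deformations along which this bundle lifts.
\end{nota}

\begin{thm}[= Theorems \ref{btt4} and \ref{btt3}]\label{intro btt}
The functor $\Def_{R,M}$ has a smooth hull. If $d\ge4$, then $\Def_{R,M}=\Def_R$. In particular, an isolated Gorenstein singularity of dimension at least four which has an NCCR is unobstructed.
\end{thm}

No grading on $R$ is assumed, and $R$ need not have a commutative crepant resolution. The last assertion is false in dimension three (Example \ref{dP6}).

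\subsection{Universal singularities}
\begin{thm}[= Theorem \ref{universal}]\label{intro universal}
There are a complete Gorenstein normal local domain $R^{\un}$, a module $M^{\un}$ giving an NCCR of $R^{\un}$, and a regular sequence $s_1,\dots,s_n$, with the following properties.
\begin{enumerate}
\item The reduction of $(R^{\un},M^{\un})$ modulo $s_1,\dots,s_n$ is $(R,M)$.
\item Let $R'$ be a complete local $\bC$-algebra with $R'/(t_1,\dots,t_m)\cong R$ for a regular sequence $t_1,\dots,t_m$. Let $M'$ be a modifying $R'$-module with reduction $M$. Then $(R',M')$ is the reduction of $(R^{\un}[[t_1,\dots,t_m]],M^{\un}[[t_1,\dots,t_m]])$ modulo a regular sequence.
\item If $d\ge4$, then $R^{\un}$ is rigid. Moreover, for every $R'$ as in (2), a module $M'$ exists, is unique, and gives an NCCR.
\end{enumerate}
\end{thm}

For $d=3$, this describes all the complex singularities treated in \cite[\S4]{En} whose three-dimensional quotient has an NCCR. For $d\ge4$, the lifting hypothesis is automatic. We also settle the case of cDV singularities, where the relevant quotient is a surface.

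\begin{thm}[= Theorem \ref{cdv}]
The conjecture of \cite[\S8.3]{En} holds over $\bC$ for every contracted extended Dynkin datum $(\Delta,J)$ such that $J$ contains a vertex of multiplicity one.
\end{thm}

The condition on $J$ is forced by the statement of the conjecture, which asks for a generator of type $(\Delta,J)$.

\subsection{Hochschild homology}
Let $X=\Spec A$ be an algebraic model of $R$, let $\Lambda$ be the corresponding model of $\End_R(M)$, and let $U$ be the smooth locus of $X$ (see \S\ref{models}). Let $Y\to X$ be any projective resolution which is an isomorphism over $U$. Theorem \ref{intro btt} comes from the following comparison.

\begin{thm}[= Theorem \ref{decomposition}, Corollary \ref{vanishing}]\label{intro hh}
After completion, the Hochschild complex of $\Lambda$ and the complex $\bigoplus_p\RG(Y,\Omega_Y^p)[p]$ agree up to direct summands with cohomology of finite length. For $\Lambda$, this summand is concentrated in degree zero. Consequently:
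\begin{enumerate}
\item for $i\ge1$, the $R$-module $\HH_i(\Lambda)\otimes_AR$ does not depend on the NCCR;
\item $H^q(U,\Omega_U^p)=0$ whenever $p<q$ and $p+q\le d-2$.
\end{enumerate}
\end{thm}

Part (1) is predicted by the non-commutative Bondal--Orlov conjecture; we do not address that conjecture itself. Part (2) is a necessary condition for the existence of an NCCR. Its case $p=0$ is the Cohen--Macaulay property.

The key point is simple. On a suitable resolution, $M$ becomes a vector bundle on which $\Lambda$ still acts. This gives a map between the two complexes, and duality gives a map in the opposite direction. Stafford--Van den Bergh \cite{SV} compared $\Lambda$ with orders over valuation rings to prove that $R$ is rational, and our argument may be seen as an extension of theirs from top forms to all forms.

We also build on the following work. For varieties with a tilting object, the analogue of (2) is due to Buchweitz--Hille \cite{BH}. Deformations of crepant resolutions were studied by Gross \cite{Gr} and Friedman--Laza \cite{FL}; in dimension three we use the method of the former. The lifting argument of \S\ref{lifting} is that of Grothendieck's local Lefschetz theory \cite{SGA2}; see \cite{Ce} for a related use. In \S\ref{sec cdv} we follow the geometric route suggested in \cite{En}, using the families of \cite{Pi,Ka}.

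\subsection*{Conventions}
Modules are finitely generated unless stated otherwise. A reflexive module $N$ over a Gorenstein normal domain is {\it modifying} if $\End(N)$ is Cohen--Macaulay. It is {\it maximal modifying (MM)} if, in addition, $N\oplus N'$ is modifying only for $N'\in\operatorname{add}N$. A nonzero modifying module {\it gives an NCCR} if $\End(N)$ has finite global dimension. We write $\modif(R)$ for the set of isomorphism classes of modifying $R$-modules. If $\oR$ is a normal quotient of $R$ by a regular sequence, the {\it reduction} of $N$ is the reflexive hull $\overline{N}:=(N\otimes_R\oR)^{**}$.

\section{Preliminaries}
\subsection{Modifying modules}
\begin{lem}\label{depth}
Let $N$ be a modifying module over a Gorenstein normal domain. Let $V$ be the regular locus, and let $c$ be the codimension of its complement. Then $N$ is locally free on $V$, and $H^i(V,\cEnd N)=0$ for $1\le i\le c-2$.
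\end{lem}
\begin{proof}
The first assertion is \cite[Theorem 4.4]{AG}. The second holds because $\End(N)$ is Cohen--Macaulay.
\end{proof}

\begin{lem}[{\cite[\S3]{En}}]\label{ascent}
Let $R$ be a complete Gorenstein normal local domain. Let $\oR$ be a normal quotient of $R$ by a regular sequence, of dimension at least two. If $N\in\modif(R)$, then $\End_R(N)\otimes_R\oR\cong\End_{\oR}(\overline{N})$. If $\overline{N}$ is MM (respectively, gives an NCCR), then the same holds for $N$.
\end{lem}
\begin{proof}
Both algebras are reflexive over $\oR$. They agree on the regular locus of $\oR$, along which $R$ is regular and $N$ is locally free. So they are isomorphic. Since idempotents and isomorphisms lift modulo the radical, the indecomposable summands of $N$ and of $\overline{N}$ correspond. Applying this to modifying modules $N\oplus N'$ gives the assertion on MM modules. Finally, finite global dimension ascends along a regular central element of the radical.
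\end{proof}

\subsection{Algebraic models and deformations}\label{models}
From here to the end of \S\ref{sec btt} we work under Setup \ref{setup}. By \cite[Theorem 3.8]{Ar1} and \cite{El}, we can choose the following data.

\begin{nota}
\begin{enumerate}
\item $X=\Spec A$ is a normal Gorenstein variety with a point $x$, such that $\widehat{\cO}_{X,x}\cong R$ and $U:=X\setminus\{x\}$ is smooth. We fix a trivialization of $\omega_X$.
\item $N$ is a reflexive $A$-module with completion $M$, whose restriction $\cM$ to $U$ is locally free of rank $r$. We put $\Lambda:=\End_A(N)$. This is an NCCR of $A$.
\end{enumerate}
\end{nota}

For $i\ge1$, the groups $H^i(U,-)$ are local cohomology groups at $x$, so they do not change under completion. For a vector bundle $\cF$ on $U$ and $1\le i\le d-2$, local duality gives a perfect pairing of finite dimensional spaces
\begin{equation}\label{duality}
H^i(U,\cF)\times H^{d-1-i}(U,\cF^\vee)\to H^{d-1}(U,\cO_U)\to\bC .
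\end{equation}

Since $\operatorname{depth}R\ge3$, deformations of $A$ and of $U$ are the same. The map $\Def_A\to\Def_R$ is smooth, and both tangent spaces are $H^1(U,T_U)$; see \cite{Sc,Ar2}. Thus we may compute $\Def_R$ and $\Def_{R,M}$ on $U$.

Consider the Atiyah sequence $0\to\cEnd\cM\to\mathcal{D}\to T_U\to0$. Its connecting maps
\[\delta^i\colon H^i(U,T_U)\to H^{i+1}(U,\cEnd\cM)\]
are given by contraction with the Atiyah class $\operatorname{At}(\cM)$. Let $B'\to B$ be a small extension with kernel $I$, and let $(U_B,\cM_B)$ be a deformation of $(U,\cM)$. We use the following standard facts (see e.g.\ \cite{IM}).
\begin{itemize}
\item[(D1)] The obstruction to lifting $U_B$ lies in $H^2(U,T_U)\otimes I$. It is the image of the obstruction to lifting the pair, which lies in $H^2(U,\mathcal{D})\otimes I$. Hence it is killed by $\delta^2$.
\item[(D2)] Given a lift $U_{B'}$, the obstruction to lifting $\cM_B$ lies in $H^2(U,\cEnd\cM)\otimes I$. Changing $U_{B'}$ by $\xi\in H^1(U,T_U)\otimes I$ changes this obstruction by $\delta^1(\xi)$.
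\item[(D3)] Lifts of $\cM$ are unique up to isomorphism, because $H^1(U,\cEnd\cM)=0$.
\end{itemize}
In particular, the tangent space of $\Def_{R,M}$ is $\Ker\delta^1$. We define
\[\tau\colon\Lambda\to H^1(U,\Omega_U^1),\qquad a\mapsto\tr(a\cdot\operatorname{At}(\cM)).\]
For $\xi\in H^{d-2}(U,T_U)$, the product of $\xi$ and $\tau(a)$ in $H^{d-1}(U,\cO_U)$ is $\pm\tr(a\cdot\delta^{d-2}\xi)$. Therefore
\begin{equation}\label{adjoint}
\Ker\delta^{d-2}\ \text{ annihilates }\ \tau(\Lambda)\ \text{ under the pairing \eqref{duality}.}
\end{equation}

\subsection{Differential forms on a resolution}
By a {\it resolution} we mean a projective morphism $Y\to X$ from a smooth variety which is an isomorphism over $U$. The next statement is the graded de Rham form of Saito's decomposition theorem. The summand $K_p$ comes from the intersection complex.

\begin{prop}[{\cite{Sa}; see \cite[\S8]{KS}}]\label{saito}
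For a resolution $Y\to X$, there are decompositions $\RG(Y,\Omega^p_Y)\cong K_p\oplus L_p$ in $\Db(\modcat A)$ such that:
\begin{enumerate}
\item $L_p$ is supported at $x$;
\item $H^q(K_p)=0$ for $p+q>d$, and $\RHom_A(K_p,A)\cong K_{d-p}$;
\item $H^q(Y,\Omega^p_Y)\cong\operatorname{gr}_F^pH^{p+q}(Y,\bC)$ for $p+q>d$.
\end{enumerate}
\end{prop}

\begin{cor}\label{surjective}
The restriction $H^q(Y,\Omega_Y^p)\to H^q(U,\Omega_U^p)$ is surjective for $p+q\le d-2$.
\end{cor}
\begin{proof}
By local duality, $H_x^{q+1}(K_p)$ is dual to $H^{d-q-1}(K_{d-p})$. The latter vanishes because $d-q-1>p$. So $H^q(K_p)$ surjects onto $H^q(U,\Omega^p_U)$.
\end{proof}

\section{Hochschild homology of NCCRs}
\begin{nota}
Let $\mathsf H$ be the Hochschild complex of the $\bC$-algebra $\Lambda$, with $A$ acting on the first tensor factor. Thus $H^{-i}(\mathsf H)=\HH_i(\Lambda)$. For a resolution $Y$, we put
\[\mathsf G_Y:=\bigoplus_{p=0}^d\RG(Y,\Omega_Y^p)[p].\]
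We write $\mathbb D:=\RHom_A(-,A)[d]$.
\end{nota}

\subsection{The comparison map}
\begin{lem}\label{selfdual}
The complexes $\mathsf H$ and $\mathsf G_Y$ lie in $\Db(\modcat A)$. Moreover, $\mathbb D\mathsf H\cong\mathsf H$ and $\mathbb D\mathsf G_Y\cong\mathsf G_Y$.
\end{lem}
\begin{proof}
For $\mathsf G_Y$, this is Grothendieck duality together with $(\Omega_Y^p)^\vee\otimes\omega_Y\cong\Omega_Y^{d-p}$.

The algebra $\Lambda^e=\Lambda\otimes_\bC\Lambda^{\mathrm{op}}$ is module-finite over $A^e=A\otimes_\bC A$. Its simple modules are tensor products of simple modules, so it has finite global dimension. Thus $\Lambda$ is perfect over $\Lambda^e$, and $\mathsf H\in\Db(\modcat A)$.

Since $\Lambda$ is Cohen--Macaulay, we have $\RHom_A(\Lambda,A)\cong\Lambda$ as bimodules \cite[Proposition 2.4]{IR}. Adjunction gives
\[\RHom_A(\mathsf H,A)\cong\RHom_{\Lambda^e}(\Lambda,\Lambda)\cong\RHom_{\Lambda^e}(\Lambda,\Lambda^e)\otimes^{\mathbf L}_{\Lambda^e}\Lambda .\]
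We also have $\RHom_{A^e}(\Lambda^e,A^e)\cong\Lambda^e$, and $\RHom_{A^e}(A,A^e)\cong A[-d]$ because $\omega_X$ is trivial. Hence
\[\RHom_{\Lambda^e}(\Lambda,\Lambda^e)\cong\RHom_{A^e}(\Lambda,A^e)\cong\RHom_A(\Lambda,A)[-d]\cong\Lambda[-d].\]
Therefore $\RHom_A(\mathsf H,A)\cong\mathsf H[-d]$.
\end{proof}

\begin{prop}\label{phi}
Every resolution is dominated by a resolution $Y$ which admits a morphism $\varphi\colon\mathsf H\to\mathsf G_Y$ in $\Db(\modcat A)$ with the following properties.
\begin{enumerate}
\item $\varphi$ is an isomorphism over $U$.
\item The image of the composite $\varphi_1\colon\Lambda\to H^0(\mathsf H)\to H^1(Y,\Omega_Y^1)\to H^1(U,\Omega_U^1)$ is contained in $\tau(\Lambda)$.
\end{enumerate}
\end{prop}
\begin{proof}
{\it Step 1: construction of $\varphi$.}
By flattening and resolution of singularities, we may choose $\pi\colon Y\to X$ such that $\mathcal E:=\pi^*N/(\text{torsion})$ is locally free. The algebra $\Lambda$ acts on $\mathcal E$. So we have an $A$-algebra homomorphism $\Lambda\to\Gamma(Y,\cEnd\mathcal E)$.

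For a sheaf $\mathcal A$ of $\cO_Y$-algebras, let $\mathcal C(\mathcal A)$ be the sheafified Hochschild complex over $\bC$. It is a complex of $\cO_Y$-modules through the first factor. There are $\cO_Y$-linear chain maps
\[\mathcal C(\cEnd\mathcal E)\longleftarrow\mathcal C(\cO_Y)\longrightarrow\bigoplus_p\Omega_Y^p[p].\]
The right one is the Hochschild--Kostant--Rosenberg quasi-isomorphism. The left one is induced by the inclusion of scalars. Locally, its composite with the Morita trace is multiplication by $r$, so it is also a quasi-isomorphism (see \cite[\S1.2, \S3.2]{Lo}). We define $\varphi$ as the composite
\[\mathsf H\to\RG(Y,\mathcal C(\cEnd\mathcal E))\cong\mathsf G_Y .\]
Hochschild homology commutes with central localization, and $\Lambda|_U=\cEnd\mathcal E|_U$. This proves (1).

{\it Step 2: computation of $\varphi_1$.}
By construction, $\varphi_1$ vanishes on the scalars $A\subseteq\Lambda$. So let $a\in\Lambda$ have trace zero. Cover $U$ by affine open sets $V_i$ with connections $\nabla_i$ on $\cM|_{V_i}$, and put $\theta_{ij}=\nabla_i-\nabla_j$. On $V_i$ we have $a=b(h_i)$ for a Hochschild $1$-chain $h_i$, where $b$ is the Hochschild differential. Up to sign, $\varphi_1(a)$ is the class of the \v Cech cocycle $(h_i-h_j)$ with values in the first homology sheaf.

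The map $\sigma_i(a_0\otimes a_1):=\tr(a_0\nabla_ia_1)$ kills boundaries. It sends $f\otimes g$ to $rf\,dg$ for scalars $f,g$. So $\sigma_i/r$ induces our identification of the first homology sheaf with $\Omega^1$. For any $1$-chain $h$, we have $(\sigma_i-\sigma_j)(h)=-\tr(b(h)\theta_{ij})$. Thus
\[\sigma_i(h_i-h_j)=\sigma_i(h_i)-\sigma_j(h_j)+\tr(a\theta_{ij}).\]
The first two terms form a coboundary. Hence $\varphi_1(a)=\pm\tau(a)/r$, which proves (2).
\end{proof}

\subsection{The decomposition theorem}
The category $\Db(\modcat R)$ is Krull--Schmidt. So each object $C$ decomposes as $C^\circ\oplus C^{\mathrm{fl}}$, where $C^{\mathrm{fl}}$ has cohomology of finite length and $C^\circ$ has no nonzero summand of this kind. We use the same notation for the completion of an object of $\Db(\modcat A)$.

\begin{lem}\label{fitting}
Let $C=C^\circ$ have locally free cohomology on the punctured spectrum. If $\theta\in\End(C)$ is invertible on the punctured spectrum, then $\theta$ is invertible.
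\end{lem}
\begin{proof}
The commutative algebra $R[\theta]$ is module-finite over $R$, so it is a product of local rings. Hence $C=C_1\oplus C_2$, where $\theta$ is invertible on $C_1$ and lies in the radical of the factor of $R[\theta]$ acting on $C_2$.

Suppose that $C_2\ne0$. Then some $H^i(C_2)$ has positive rank. Let $P\neq0$ be its quotient by torsion. Since $R$ is normal, the characteristic polynomial of $\theta$ on $P$ has coefficients in $R$. Its constant term is a unit in codimension one, and so is a unit. Thus $\theta P=P$ by the Cayley--Hamilton theorem. This contradicts Nakayama's lemma.
\end{proof}

\begin{thm}\label{decomposition}
For every resolution $Y$, we have $\mathsf H^\circ\cong\mathsf G_Y^\circ$. If $Y$ and $\varphi$ are as in Proposition \ref{phi}, this isomorphism is the corresponding component of $\varphi$. Moreover, $\mathsf H^{\mathrm{fl}}$ is concentrated in degree zero.
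\end{thm}
\begin{proof}
If $Y'$ dominates $Y$, then pull-back and trace make $\mathsf G_Y$ a summand of $\mathsf G_{Y'}$, with complement supported at $x$. So we may take $Y$ as in Proposition \ref{phi}.

By Lemma \ref{selfdual}, we can regard $\psi:=\mathbb D\varphi$ as a morphism $\mathsf G_Y\to\mathsf H$. It is again an isomorphism over $U$. Let $\varphi^\circ$ and $\psi^\circ$ be the components of $\varphi$ and $\psi$ between $\mathsf H^\circ$ and $\mathsf G_Y^\circ$. Both are invertible on the punctured spectrum, where the cohomology sheaves are the bundles $\Omega^p$. By Lemma \ref{fitting}, $\psi^\circ\varphi^\circ$ and $\varphi^\circ\psi^\circ$ are invertible. Hence so is $\varphi^\circ$.

By Lemma \ref{selfdual} and the Krull--Schmidt property, $\mathbb D\mathsf H^{\mathrm{fl}}\cong\mathsf H^{\mathrm{fl}}$. So $H^i(\mathsf H^{\mathrm{fl}})$ is the Matlis dual of $H^{-i}(\mathsf H^{\mathrm{fl}})$. Since $\mathsf H$ has no cohomology in positive degrees, both vanish for $i\neq0$.
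\end{proof}

\begin{cor}\label{vanishing}
The following statements hold.
\begin{enumerate}
\item For $i\ge1$, we have $\HH_i(\Lambda)\otimes_AR\cong H^{-i}(\mathsf G_Y^\circ)$. This module depends only on $R$.
\item $H^q(U,\Omega^p_U)=0$ if $p<q$ and $p+q\le d-2$.
\item For every resolution $Y$, the image of $H^1(Y,\Omega_Y^1)\to H^1(U,\Omega_U^1)$ is contained in $\tau(\Lambda)$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) The isomorphism is immediate from Theorem \ref{decomposition}. Any two NCCRs of $R$ have models over a common \'etale neighbourhood of $x$, so the module does not depend on the NCCR.

(2) For $p<q$, the group $H^q(Y,\Omega^p_Y)$ is a summand of $H^{q-p}(\mathsf G_Y)$. We have $H^{q-p}(\mathsf G_Y^\circ)\cong H^{q-p}(\mathsf H^\circ)=0$, and $\mathsf G_Y^{\mathrm{fl}}$ vanishes on the punctured spectrum. So the restriction $H^q(Y,\Omega^p_Y)\to H^q(U,\Omega_U^p)$ is zero. It is surjective by Corollary \ref{surjective}.

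(3) The image can only grow when $Y$ is replaced by a resolution dominating it. So we may take $Y$ as in Proposition \ref{phi}. By Theorem \ref{decomposition}, the completions of $H^0(\mathsf H)$ and $H^0(\mathsf G_Y)$ have the same image in the hypercohomology of the punctured spectrum. Now project to $H^1(U,\Omega^1_U)$, which has finite length. This shows that the image of $H^1(Y,\Omega^1_Y)$ is $\varphi_1(\Lambda)$, and we conclude by Proposition \ref{phi}(2).
\end{proof}

\section{Unobstructedness}\label{sec btt}
\subsection{Dimension at least four}
\begin{thm}\label{btt4}
If $d\ge4$, then $\Def_{R,M}=\Def_R$, and this functor has a smooth hull. If $d\ge5$, then $H^2(U,T_U)=0$.
\end{thm}
\begin{proof}
By Lemma \ref{depth}, $H^2(U,\cEnd\cM)=0$. So by (D2), $\cM$ lifts along every deformation of $U$. This gives the equality of functors. The functor $\Def_R$ has a hull because the singularity is isolated. By (D1), all obstructions lie in $\Ker\delta^2$, and it suffices to show that this kernel is zero.

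By \eqref{duality}, $H^2(U,T_U)$ is dual to $H^{d-3}(U,\Omega_U^1)$. If $d\ge5$, the latter vanishes by Corollary \ref{vanishing}(2). If $d=4$, then Corollaries \ref{surjective} and \ref{vanishing}(3) give $\tau(\Lambda)=H^1(U,\Omega_U^1)$. Hence $\Ker\delta^2=0$ by \eqref{adjoint}.
\end{proof}

\subsection{Dimension three}
In this subsection $d=3$. By \cite[Theorem 6.3.1]{V2}, there are a projective crepant resolution $Z\to X$ and a tilting bundle $\cT$ on $Z$ with $\End(\cT)\cong\Lambda$ as $A$-algebras. Then $\cT|_U$ and $\cM$ differ by a line bundle, and this line bundle extends to $Z$. So we may assume that $\cT|_U\cong\cM$.

The next lemma is of a known type; compare \cite{Gr,FL}. We include the argument.

\begin{lem}\label{gross}
The functor $\Def_Z$ has a smooth hull.
\end{lem}
\begin{proof}
Let $Z_n$ be a deformation of $Z$ over $B_n=\bC[\epsilon]/(\epsilon^{n+1})$. Below, all differentials are relative to $B_n$. We have $\omega_Z\cong\cO_Z$, and $H^q(Z,\cO_Z)=0$ for $q>0$ by Grauert--Riemenschneider vanishing. Hence $\Omega^3_{Z_n}$ is trivial and has no higher cohomology, and $T_{Z_n}\cong\Omega^2_{Z_n}$.

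The fibres of $Z\to X$ have dimension at most two, so coherent cohomology vanishes in degrees at least three. The Hodge--de Rham spectral sequence therefore gives a surjection
\[H^2(Z_n,\Omega^2_{Z_n})\to H^4_{\mathrm{dR}}(Z_n/B_n)\cong H^4(Z,\bC)\otimes B_n .\]
By Proposition \ref{saito}(3), $\dim H^2(Z,\Omega_Z^2)\le b_4(Z)$. So the source has length at most $(n+1)b_4(Z)$, and thus exactly this length. Comparing lengths, we see that the first map in the exact sequence
\[H^2(Z,\Omega_Z^2)\to H^2(Z_n,\Omega^2_{Z_n})\to H^2(Z_{n-1},\Omega^2_{Z_{n-1}})\to0\]
is injective. Hence $H^1(Z_n,T_{Z_n})\to H^1(Z_{n-1},T_{Z_{n-1}})$ is surjective. Since $H^1(Z,T_Z)$ is finite dimensional, the $T^1$-lifting theorem of Ran and Kawamata \cite{FM} applies.
\end{proof}

\begin{thm}\label{btt3}
If $d=3$, then $\Def_{R,M}$ has a smooth hull, which is induced by a formal deformation of $(Z,\cT)$.
\end{thm}
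\begin{proof}
{\it Step 1: the image of $H^1(Z,T_Z)\to H^1(U,T_U)$ is $\Ker\delta^1$.}
Since $\operatorname{Ext}^2_Z(\cT,\cT)=0$, the bundle $\cT$ lifts along every deformation of $Z$. So the image is contained in $\Ker\delta^1$.

Conversely, let $\xi\in\Ker\delta^1$. By \eqref{adjoint} and Corollary \ref{vanishing}(3), $\xi$ annihilates the image of $H^1(Z,\Omega_Z^1)$. Let $E\subset Z$ be the fibre over $x$. Since $\omega_Z$ is trivial, the connecting map $H^1(U,T_U)\to H^2_E(Z,T_Z)$ is dual to the restriction $H^1(Z,\Omega^1_Z)\to H^1(U,\Omega_U^1)$. So it kills $\xi$, and $\xi$ comes from $H^1(Z,T_Z)$.

{\it Step 2: versality.}
By Lemma \ref{gross} and Step 1, there is a formal deformation of $(Z,\cT)$ over a power series ring $S$ whose Kodaira--Spencer map is an isomorphism onto $\Ker\delta^1$. Its restriction to $U$ is a formal element of $\Def_{R,M}$. We show that this element is versal.

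Let $B'\to B$ be a small extension with kernel $I$. Let $U_{B'}$ be a deformation along which $\cM$ lifts, and suppose that $U_B$ is induced by $f\colon S\to B$. Choose a lift $f'\colon S\to B'$ of $f$. The deformation induced by $f'$ differs from $U_{B'}$ by some $\xi\in H^1(U,T_U)\otimes I$. By (D3), the bundle $\cM_B$ lifts along both of them. So $\delta^1(\xi)=0$ by (D2). Hence we can correct $f'$ by a derivation so that it induces $U_{B'}$.
\end{proof}

\section{Universal singularities}
\subsection{Lifting modifying modules}\label{lifting}
\begin{setup}
In this subsection only, $R$ is any complete Gorenstein normal local domain, and $t$ is a regular element. We assume that the singular locus of $\oR=R/tR$ has codimension $c\ge3$. Let $V$ be the regular locus of $\Spec\oR$, and let $\mathfrak V$ be the formal completion of $\Spec R$ along $V$.
\end{setup}

A closed subset of $\Spec R$ which is disjoint from $V$ has codimension at least $c$, by Krull's principal ideal theorem. This applies in particular to the singular locus of $R$.

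\begin{lem}\label{formal}
\begin{enumerate}
\item Let $\cF$ be a vector bundle on $\mathfrak V$. Then $\Gamma(\cF)$ is a finitely generated torsion-free $R$-module. It is locally free along $V$, and it induces $\cF$. If $H^1(V,\cF/t\cF)=0$, then $\Gamma(\cF)/t\Gamma(\cF)=\Gamma(V,\cF/t\cF)$.
\item If $P$ is a reflexive $R$-module which is locally free along $V$, then $P\cong\Gamma(P|_{\mathfrak V})$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Put $Q^i=H^i(\mathfrak V,\cF)$ and $\cF_0=\cF/t\cF$. The $R$-modules $Q^i$ are derived $t$-complete. There are exact sequences
\[0\to Q^i/tQ^i\to H^i(V,\cF_0)\to Q^{i+1}[t]\to0,\]
where $[t]$ denotes the kernel of $t$. Since $c\ge3$, the modules $H^0(V,\cF_0)$ and $H^1(V,\cF_0)$ are finitely generated \cite[VIII, 2.3]{SGA2}. By the derived Nakayama lemma, so are $Q^0$ and $Q^1$. Moreover, $Q^1=0$ if $H^1(V,\cF_0)=0$, which gives the last assertion.

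In general $H^1(V,\cF_0)$ is supported outside $V$. Hence the same is true of $Q^1/tQ^1$ and of $Q^1[t]$. Thus $Q^0/tQ^0\to\cF_0$ is an isomorphism on $V$. Since $\cF$ is flat over $R$, the module $Q^0$ is torsion-free, and the remaining assertions follow.

(2) By (1), the map $P\to\Gamma(P|_{\mathfrak V})$ is an isomorphism along $V$, hence in codimension one. Its source is reflexive and its target is torsion-free, so it is an isomorphism.
\end{proof}

\begin{prop}\label{lefschetz}
The reduction map $\modif(R)\to\modif(\oR)$ is injective. If $c\ge4$, it is bijective.
\end{prop}
\begin{proof}
Let $P,P'\in\modif(R)$ have the same reduction $L$. By Lemma \ref{depth}, they are locally free along $V$, and $H^1(V,\cEnd L)=0$. So they are isomorphic on $\mathfrak V$. By Lemma \ref{formal}(2), $P\cong P'$.

Now let $c\ge4$ and $L\in\modif(\oR)$. Since $H^2(V,\cEnd L)=0$, the bundle $L|_V$ lifts to a vector bundle $\cF$ on $\mathfrak V$. Put $P=\Gamma(\cF)^{**}$. By Lemma \ref{formal}, its reduction is $L$, and $\End_R(P)=\Gamma(\cEnd\cF)$. The same lemma gives $\End_R(P)/t\End_R(P)\cong\End_{\oR}(L)$. Hence $P$ is modifying.
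\end{proof}

The hypothesis on the singular locus passes from $\oR$ to $R$. So by induction, Proposition \ref{lefschetz} holds for quotients by arbitrary regular sequences. When $\oR$ is a three-dimensional isolated singularity, the injectivity is in \cite[\S4]{En}.

\subsection{Construction}
We return to Setup \ref{setup}. Let $S=\bC[[s_1,\dots,s_n]]$ be the hull of $\Def_{R,M}$, given by Theorems \ref{btt4} and \ref{btt3}. Let $R^{\un}$ be the inverse limit of the versal formal deformation. It is flat over $S$, and $R^{\un}/(s_1,\dots,s_n)=R$. Hence it is a complete Gorenstein normal local domain.

\begin{thm}\label{universal}
There is a unique modifying $R^{\un}$-module $M^{\un}$ with reduction $M$. It gives an NCCR, and the assertions of Theorem \ref{intro universal} hold.
\end{thm}
\begin{proof}
{\it Step 1: the module $M^{\un}$.}
Uniqueness follows from Proposition \ref{lefschetz}, and so does existence if $d\ge4$.

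Let $d=3$, and take the formal deformation of $(Z,\cT)$ from Theorem \ref{btt3}. An ample line bundle lifts because $H^2(Z,\cO_Z)=0$. By Grothendieck's existence theorem, we obtain a projective morphism $Z^{\un}\to\Spec R^{\un}$ and a vector bundle $\cT^{\un}$ on $Z^{\un}$. This morphism is an isomorphism along the punctured spectrum of $R$, and hence in codimension one on the target. Since $\cT$ has no higher self-extensions, $\End(\cT^{\un})$ is a flat deformation of $\End_R(M)$ over $S$. So it is Cohen--Macaulay, and it coincides with the endomorphism ring of $M^{\un}:=\Gamma(\cT^{\un})^{**}$.

In both cases, $M^{\un}$ gives an NCCR by Lemma \ref{ascent}.

{\it Step 2: the universal property.}
Let $(R',M')$ be as in Theorem \ref{intro universal}(2). Then $R'$ is a Gorenstein normal domain, flat over $B=\bC[[t_1,\dots,t_m]]$. By Lemma \ref{depth}, $M'$ is locally free along the punctured spectrum of $R$. So $R'$ is a formal element of $\Def_{R,M}$. Versality gives a local homomorphism $f\colon S\to B$ with
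\[R'\cong R^{\un}\widehat\otimes_SB=R^{\un}[[t_1,\dots,t_m]]/(s_1-f(s_1),\dots,s_n-f(s_n)).\]
The displayed elements form a regular sequence, by flatness over $S$. By Lemma \ref{ascent}, the reduction of $M^{\un}[[t_1,\dots,t_m]]$ to $R'$ is modifying. It reduces further to $M$, so it is isomorphic to $M'$ by Proposition \ref{lefschetz}.

{\it Step 3: the case $d\ge4$.}
For every $R'$, the module $M'$ exists and is unique by Proposition \ref{lefschetz}. It gives an NCCR by Lemma \ref{ascent}.

It remains to prove rigidity. Put $S_i=S/(s_{i+1},\dots,s_n)$ and $R_i=R^{\un}\otimes_SS_i$. Consider the Kodaira--Spencer maps $\kappa_i\colon R_i^{\oplus n}\to T^1(R_i/S_i)$ induced by the family over $S$. The map $\kappa_0$ is surjective, because $\Def_{R,M}=\Def_R$. Since $T^1(R_i/S_i)/(s_i)$ embeds in $T^1(R_{i-1}/S_{i-1})$, Nakayama's lemma shows inductively that every $\kappa_i$ is surjective. As $S$ is smooth, the cokernel of $\kappa_n$ is $T^1(R^{\un}/\bC)$. So the latter vanishes.
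\end{proof}

\section{Compound Du Val singularities}\label{sec cdv}
\begin{setup}
Let $\Delta$ be an extended ADE diagram, let $R_0$ be the corresponding complete simple surface singularity over $\bC$, and let $\Pi$ be the completed preprojective algebra. For a set $J$ of vertices, let $M_J$ be the sum of the corresponding indecomposable reflexive $R_0$-modules. Thus $\End_{R_0}(M_J)\cong e_J\Pi e_J$.
\end{setup}

Following \cite[\S8.3]{En}, let $R$ be a complete cDV singularity and let $M$ be a basic MM module. The pair $(R,M)$ is {\it of type $(\Delta,J)$} if there is a regular element $t$ with $R/tR\cong R_0$ and $\End(\oM)\cong e_J\Pi e_J$. The ring $R$ is of this type if some pair $(R,M)$ is. A generator has a summand of rank one, so it can have type $(\Delta,J)$ only if $J$ contains a vertex of multiplicity one.

\begin{thm}\label{cdv}
Assume that $J$ contains a vertex of multiplicity one. Then there are a complete Gorenstein normal local domain $R_{(\Delta,J)}$ and an MM generator $M_{(\Delta,J)}$ with the following property. Every isolated cDV singularity $R$ of type $(\Delta,J)$ has an MM generator $M$ of type $(\Delta,J)$ such that $(R,M)$ is the quotient of $(R_{(\Delta,J)},M_{(\Delta,J)})$ by a regular sequence.
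\end{thm}
\begin{proof}
We may assume that such an $R$ exists. Applying an automorphism of $\Delta$, we may also assume that $J$ contains the extending vertex $0$.

{\it Step 1: the universal pair.}
Let $Y_0\to\Spec R_0$ be the crepant partial resolution whose exceptional curves are indexed by $J\setminus\{0\}$. Let $\cN_0$ be Van den Bergh's tilting bundle on $Y_0$ \cite[\S3.5]{V1}. We use the version with globally generated summands, and index the modules so that $\Gamma(\cN_0)=M_J$; see \cite{AV}.

The surface $Y_0$ has isolated hypersurface singularities, and the fibres of $Y_0\to\Spec R_0$ have dimension at most one. So $\Def_{Y_0}$ has a smooth hull $S=\bC[[s_1,\dots,s_n]]$; see \cite{Pi}. The bundle $\cN_0$ lifts uniquely to the versal family. The sheaves $\cO_{Y_0}$, $\cN_0$ and $\cEnd\cN_0$ have no higher cohomology. Hence taking global sections gives flat deformations $R_1$, $M_1$ and $\End_{R_1}(M_1)$ of $R_0$, $M_J$ and $\End_{R_0}(M_J)$ over $S$. So $M_1$ is a modifying generator. We put
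\[R_{(\Delta,J)}:=R_1[[t]],\qquad M_{(\Delta,J)}:=M_1[[t]].\]

{\it Step 2: reduction to generators.}
Let $(R,M)$ be of type $(\Delta,J)$, with $R$ isolated. The isomorphism $\End(\oM)\cong\End(M_J)$ identifies the centres. By reflexive equivalence \cite[Proposition 2.4]{IR}, it gives $\oM\cong(M_J\otimes L)^{**}$ with $L$ of rank one. By Lemma \ref{ascent}, $L$ is the reduction of a summand of $M$. Twisting $M$ by the inverse of this summand, we may assume that $M$ is an MM generator with $M/tM\cong M_J$.

{\it Step 3: the classifying map.}
By \cite[Theorem 4.10]{We}, $M=\Gamma(\cN)$, where $\cN$ is Van den Bergh's bundle on a minimal model $W\to\Spec R$. This morphism is small. So $W_0=\{t=0\}\subset W$ is an integral Gorenstein surface, and it is crepant over $R_0$. A generator of $\omega_{R_0}$ is regular on any resolution of $W_0$. Hence $W_0$ is normal with rational singularities, and it is a crepant partial resolution of $R_0$.

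The restriction $\cN|_{W_0}$ is Van den Bergh's bundle on $W_0$, and its module of sections is $M/tM\cong M_J$. So $(W_0,\cN|_{W_0})\cong(Y_0,\cN_0)$. Thus $W$ is a deformation of $Y_0$ over $\bC[[t]]$, induced by some $f\colon S\to\bC[[t]]$. Taking global sections, we see that $(R,M)$ is the quotient of $(R_{(\Delta,J)},M_{(\Delta,J)})$ by the regular sequence $s_1-f(s_1),\dots,s_n-f(s_n)$.

Finally, $M_{(\Delta,J)}$ is MM by Lemma \ref{ascent}, because its reduction $M$ is MM.
\end{proof}

\section{Examples and problems}
\begin{eg}\label{dP6}
Let $R$ be the anticanonical cone over the del Pezzo surface of degree six. It has an NCCR \cite[\S7]{V2}, and its versal base is reducible \cite{Alt}. So the last assertion of Theorem \ref{intro btt} fails for $d=3$. By Theorem \ref{btt3}, every NCCR of $R$ lifts only along a smooth, and hence proper, subfunctor of $\Def_R$.
\end{eg}

\begin{eg}
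By Theorem \ref{btt4}, an obstructed isolated Gorenstein singularity of dimension at least four has no NCCR. If $R$ has an NCCR and $d\ge5$, then $R$ is a quotient of $R^{\un}$ by $\dim T^1(R)$ elements, and $H^2(U,T_U)=0$.
\end{eg}

Our proofs use that the singularity is isolated, and they do not determine the summand $\mathsf H^{\mathrm{fl}}$. This leaves two problems.

\begin{ques}
Does Theorem \ref{intro btt} extend to non-isolated singularities?
\end{ques}

\begin{ques}
Is the module $\mathsf H^{\mathrm{fl}}$ independent of the NCCR? By Theorem \ref{decomposition}, it is the only part of the Hochschild complex that can depend on it.
\end{ques}

\begin{thebibliography}{SGA2}
\bibitem[Alt]{Alt} K. Altmann, The versal deformation of an isolated toric Gorenstein singularity, Invent. Math. 128 (1997).
\bibitem[Ar1]{Ar1} M. Artin, Algebraic approximation of structures over complete local rings, Publ. Math. IH\'ES 36 (1969).
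\bibitem[Ar2]{Ar2} M. Artin, Lectures on deformations of singularities, Tata Institute, 1976.
\bibitem[AV]{AV} M. Artin and J.-L. Verdier, Reflexive modules over rational double points, Math. Ann. 270 (1985).
\bibitem[AG]{AG} M. Auslander and O. Goldman, Maximal orders, Trans. Amer. Math. Soc. 97 (1960).
\bibitem[BH]{BH} R.-O. Buchweitz and L. Hille, Hochschild (co-)homology of schemes with tilting object, Trans. Amer. Math. Soc. 365 (2013).
\bibitem[Ce]{Ce} K. \v Cesnavi\v cius, Grothendieck--Lefschetz for vector bundles, Algebr. Geom. 7 (2020).
\bibitem[El]{El} R. Elkik, Solutions d'\'equations \`a coefficients dans un anneau hens\'elien, Ann. Sci. \'Ecole Norm. Sup. 6 (1973).
\bibitem[En]{En} I. Enomoto, Non-commutative crepant resolutions and stability conditions via reduction modulo regular sequences, arXiv:2611.41485.
\bibitem[FM]{FM} B. Fantechi and M. Manetti, On the $T^1$-lifting theorem, J. Algebraic Geom. 8 (1999).
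\bibitem[FL]{FL} R. Friedman and R. Laza, Deformations of some local Calabi--Yau manifolds, \'Epijournal G\'eom. Alg\'ebrique (2024).
\bibitem[Gr]{Gr} M. Gross, Deforming Calabi--Yau threefolds, Math. Ann. 308 (1997).
\bibitem[SGA2]{SGA2} A. Grothendieck, Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux, North-Holland, 1968.
\bibitem[IM]{IM} D. Iacono and M. Manetti, On deformations of pairs (manifold, coherent sheaf), Canad. J. Math. 71 (2019).
\bibitem[IR]{IR} O. Iyama and I. Reiten, Fomin--Zelevinsky mutation and tilting modules over Calabi--Yau algebras, Amer. J. Math. 130 (2008).
\bibitem[IW]{IW} O. Iyama and M. Wemyss, Maximal modifications and Auslander--Reiten duality for non-isolated singularities, Invent. Math. 197 (2014).
\bibitem[Ka]{Ka} J. Karmazyn, The length classification of threefold flops via noncommutative algebras, Adv. Math. 343 (2019).
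\bibitem[KS]{KS} S. Kebekus and C. Schnell, Extending holomorphic forms from the regular locus of a complex space to a resolution of singularities, J. Amer. Math. Soc. 34 (2021).
\bibitem[Lo]{Lo} J.-L. Loday, Cyclic homology, Springer, 1992.
\bibitem[Pi]{Pi} H. Pinkham, Factorization of birational maps in dimension 3, Proc. Sympos. Pure Math. 40, Part 2 (1983).
\bibitem[Sa]{Sa} M. Saito, Modules de Hodge polarisables, Publ. Res. Inst. Math. Sci. 24 (1988).
\bibitem[Sc]{Sc} M. Schlessinger, Rigidity of quotient singularities, Invent. Math. 14 (1971).
\bibitem[SV]{SV} J. T. Stafford and M. Van den Bergh, Noncommutative resolutions and rational singularities, Michigan Math. J. 57 (2008).
\bibitem[V1]{V1} M. Van den Bergh, Three-dimensional flops and noncommutative rings, Duke Math. J. 122 (2004).
\bibitem[V2]{V2} M. Van den Bergh, Non-commutative crepant resolutions, in: The legacy of Niels Henrik Abel, Springer, 2004.
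\bibitem[We]{We} M. Wemyss, Flops and clusters in the homological minimal model programme, Invent. Math. 211 (2018).
\end{thebibliography}
\end{document}
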